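\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\PP{\mathbb P}\def\m{{\bf m}}
\def\vv{\varepsilon}\def\<{\langle}\def\>{\rangle}\def\d{{\rm d}}
\def\V{\mathcal V}\def\W{\mathcal W}

\title{\bf Large Deviations for Stochastic Generalized Porous Media Equations beyond Hilbert--Schmidt Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We extend the small noise large deviation principle of R\"ockner, Wang and Wu to noises whose limit is not Hilbert--Schmidt, such as space-time white noise in any dimension. We give necessary and sufficient conditions for the Freidlin--Wentzell rate function to persist. At the critical noise strength a large deviation principle holds along subsequences, with new nonlinearities. Above it, for homogeneous noise on the torus, the principle breaks down.
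\end{abstract}
\noindent AMS subject Classification: 60F10, 60H15, 76S05.\\
Keywords: Stochastic porous medium equation, large deviation principle, white noise, homogenization.

\section{Introduction and Main Results}

We work in the framework of R\"ockner, Wang and Wu \cite{RWW}. Fix a separable probability space $(E,\m)$, numbers $r>1$ and $T>0$, and put $p=r+1$, $p'=p/r$, $E_T=[0,T]\times E$. The operator $L$ is self-adjoint in $L^2(\m)$, its spectrum is negative and bounded away from $0$, and $L^{-1}$ is bounded in $V:=L^p(\m)$. With $H$ the dual of $\mathcal D(\sqrt{-L})$, we have the triple $V\subset H\subset V^*$, in which
$$\<Lg,v\>_H=-\m(gv),\qquad \<g,v\>_H=-\m(gL^{-1}v),\qquad g\in L^{p'}(\m),\ v\in V.$$
Let $\Psi,\Phi:[0,T]\times\R\to\R$ be deterministic Borel functions with $\Psi(\cdot,0)$ and $\Phi(\cdot,0)$ bounded, and let $b=L\Psi+\Phi$. As in \cite{RWW}, we require constants $c,\alpha>0$ with
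\begin{equation}\label{A}\begin{split}
&|\Psi(t,u)-\Psi(t,v)|+|\Phi(t,u)-\Phi(t,v)|\le c(1+|u|+|v|)^{r-1}|u-v|,\quad u,v\in\R,\\
&\<b(t,u)-b(t,v),u-v\>_H\le-\alpha\|u-v\|_p^p+c\|u-v\|_H^2,\quad u,v\in V.
\end{split}\end{equation}
Let $W$ be a cylindrical Brownian motion on $L^2(\m)$. Let $Q_\vv:L^2(\m)\to H$ have finite squared Hilbert--Schmidt norm $q(Q_\vv)$. By \cite[Theorems II.2.1 and II.2.2]{KR},
\begin{equation}\label{E}
\d X_t^\vv=b(t,X_t^\vv)\d t+\vv Q_\vv\d W_t,\qquad X_0^\vv=x\in H,
\end{equation}
has a unique strong solution, with paths in ${\bf F}:=C([0,T];H)\cap L^p(E_T)$.

A \emph{large deviation principle} (LDP) always refers to $\vv\to0$, speed $\vv^{-2}$ and a rate function with compact level sets. For $f\in L^{p'}([0,T];V^*)$, let $z^f\in{\bf F}$ solve the skeleton equation
\begin{equation}\label{S}\dot z_t=b(t,z_t)+f_t,\qquad z_0=x.\end{equation}
The main theorem of \cite{RWW} concerns a fixed operator $Q_\vv=Q$. It gives the LDP on $C([0,T];H)$ with rate function
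\begin{equation}\label{I}
I(z)=\tfrac12\inf\{\|\phi\|_{L^2(E_T)}^2:\ z=z^{Q\phi}\}.
\end{equation}
For the Laplacian, the Hilbert--Schmidt condition excludes white noise in every dimension $d\ge2$, although $I$ still makes sense. We shall only assume that there is a bounded $Q:L^2(\m)\to V^*$ with
\begin{equation}\label{Q}\|Q_\vv-Q\|_{L^2(\m)\to V^*}\to0.\end{equation}
The results are governed by two quantities. With $(e_i)$ an orthonormal basis of $L^2(\m)$, put
$$\lambda_\vv:=\vv^2q(Q_\vv),\qquad
\sigma_\vv^2(y):=\vv^2\sum_i\int_0^\infty(e^{tL}Q_\vv e_i)(y)^2\,\d t .$$
Thus $\sigma_\vv^2$ is the pointwise variance of the stationary solution of $\d U=LU\d t+\vv Q_\vv\d W$, and $\m(\sigma_\vv^2)=\lambda_\vv/2$.

\begin{thm}\label{T1}
Under \eqref{A} and \eqref{Q}, the following are equivalent.
\begin{enumerate}
\item[\rm(1)] $\lambda_\vv\to0$.
\item[\rm(2)] $(X^\vv)$ satisfies the LDP on ${\bf F}$ with rate function $I$.
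\item[\rm(3)] $(X^{\vv_n})$ is tight in ${\bf F}$ whenever $\vv_n\to0$.
\end{enumerate}
\end{thm}

On $C([0,T];H)$, the space used in \cite{RWW}, the LDP survives when $\lambda_\vv$ is merely bounded, but its rate function may change. Here we use the following conditions.
\begin{itemize}
\item[(H1)] $L$ is a Dirichlet operator with discrete spectrum, and for some $\theta>0$, $(u-v)(\Psi(t,u)-\Psi(t,v))\ge\theta|u-v|^p$ for all $t,u,v$.
\item[(H2)] There is a set $\mathcal E$ of bounded nonnegative functions with two properties. If $g\in L^1(\m)$ and $\m(\eta g)\ge0$ for all $\eta\in\mathcal E$, then $g\ge0$. For each $\eta\in\mathcal E$ there is a compact operator $K_\eta$ on $V$ with $\eta L^{-1}v=L^{-1}(\eta v+K_\eta v)$.
\item[(H3)] $\Psi$ does not depend on $t$, and $\operatorname{ess\,inf}_{|u|\ge N}\Psi'(u)\to\infty$ as $N\to\infty$.
\end{itemize}
The conditions on $\Psi$ hold for $\Psi(u)=|u|^{r-1}u$. Those on $L$ hold for the Dirichlet Laplacian on any bounded open set and for $\Delta-1$ on a torus: take $0\le\eta\in C_c^\infty$ and $K_\eta=(2\nabla\eta\cdot\nabla+\Delta\eta)L^{-1}$.

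\begin{thm}\label{T2}
Assume \eqref{A}, \eqref{Q}, {\rm(H1)}, {\rm(H2)} and $\sup_\vv\lambda_\vv<\infty$.
\begin{enumerate}
\item[\rm(1)] For every sequence $\vv_n\to0$ there are a subsequence and Carath\'eodory functions $\bar\Psi,\bar\Phi:E_T\times\R\to\R$ with the following properties. They are bounded by $C(\kappa+|u|)^r$ for some $0\le\kappa\in L^p(E_T)$, and \eqref{S} is uniquely solvable for $\bar b=L\bar\Psi+\bar\Phi$. For every $x\in H$, the LDP holds on $C([0,T];H)$ along the subsequence. Its rate function $\bar I$ is \eqref{I} with $\bar b$ in place of $b$.
\item[\rm(2)] If $\sigma_\vv\to0$ in $\m$-measure, the whole family satisfies the LDP on $C([0,T];H)$ with rate function $I$.
\item[\rm(3)] Suppose in addition that {\rm(H3)} holds, $\m$ has no atoms and $Q$ has dense range. If that LDP holds for one $x\in H$, then $\sigma_\vv\to0$ in $\m$-measure.
\end{enumerate}
\end{thm}

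Consider next mollified white noise. Let $L$ be the Dirichlet Laplacian on a bounded open set $E\subset\R^d$ of volume one. For a probability density $\rho\in C_c^\infty(\R^d)$ and $\delta=\delta(\vv)\to0$, put
\begin{equation}\label{WN}
Q_\vv\phi=(\rho_\delta*(1_E\phi))|_E,\qquad\rho_\delta=\delta^{-d}\rho(\cdot/\delta).
\end{equation}
Then \eqref{Q} holds with $Q$ the identity. By the heat kernel bounds, both $\lambda_\vv$ and, on compact subsets, $\sigma_\vv^2$ are of order $\vv^2\log(1/\delta)$ if $d=2$ and $\vv^2\delta^{2-d}$ if $d\ge3$. In the latter case we identify the new nonlinearities.

\begin{thm}\label{T3}
In \eqref{WN} let $d\ge3$ and $\vv=\gamma\delta^{(d-2)/2}$ with $\gamma>0$. Assume \eqref{A} and {\rm(H1)}, with $\Psi,\Phi$ independent of $t$. Let $\xi$ be white noise on $\R^{1+d}$. For each $u\in\R$ there is a unique functional $Y^u\in L^p(\PP)$ of $\xi$ with mean $u$ whose space-time translates solve
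$$\partial_tY=\Delta\Psi(Y)+\gamma\,\rho*\xi\quad\text{on }\R^{1+d}.$$
The whole family $(X^\vv)$ satisfies the LDP on $C([0,T];H)$ with the rate function $\bar I$ given by $\bar\Psi(u)=\E\Psi(Y^u)$ and $\bar\Phi(u)=\E\Phi(Y^u)$.
\end{thm}

Finally, boundedness of $\lambda_\vv$ is necessary for homogeneous noise.

\begin{thm}\label{T4}
Let $E=\R^d/\mathbb Z^d$, $L=\Delta-1$, $\Phi=0$, and let the $Q_\vv$ commute with translations. Assume \eqref{A}, \eqref{Q}, {\rm(H1)}, {\rm(H3)} and $\lambda_\vv\to\infty$. Then for every nonconstant real Fourier mode $e$, every $t\le T$ and every $a>0$,
$$\lim_{\vv\to0}\vv^2\log\PP\Big(\Big|\int_0^t\<X_s^\vv,e\>_H\d s\Big|>a\Big)=-\infty .$$
If $x$ is not constant, no LDP holds on $C([0,T];H)$ along any sequence $\vv_n\to0$.
\end{thm}

Thus, for the porous medium equation on the torus with homogeneous noise, $Q$ of dense range and $x$ nonconstant, there are three regimes. If $\lambda_\vv\to0$, the classical LDP holds. If $\lambda_\vv$ has a finite positive limit, the LDP holds along subsequences, but never with rate function $I$. If $\lambda_\vv\to\infty$, there is no LDP.

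We now comment on earlier work. The theorem of \cite{RWW} was extended to monotone equations with multiplicative noise, and to the space ${\bf F}$, in \cite{RZ,Liu}. Later extensions cover $\sigma$-finite measure spaces \cite{WZ}, fully local monotone coefficients \cite{PSZZ}, and critical or non-coercive variational equations \cite{TV,Th}. In these papers the noise coefficient is fixed and Hilbert--Schmidt. For the Allen--Cahn equation with $d=2,3$, Hairer and Weber \cite{HW} found the same thresholds as above, with a modified rate function at the threshold. Their result is the closest precedent for ours. See also \cite{HRW} for triviality at fixed noise strength and \cite{CD} for higher dimensions. Those equations are semilinear, whereas here the noise changes a degenerate leading term. Large deviations of porous medium type for conservative multiplicative noise and for zero range processes, which are different models, are treated in \cite{FG,GH}.

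Here are two remarks on the scope of the results. 1) The condition on $\sigma_\vv$ in Theorem \ref{T2} is strictly weaker than $\lambda_\vv\to0$. On the torus, take $Q_\vv e_i=\sqrt\vv\,Lg_i$ for $i\le\vv^{-3}$ and $Q_\vv e_i=0$ otherwise, with $g_i$ orthonormal in $\mathcal D(\sqrt{-L})$ and supported in $\{|y|\le\vv\}$. Then $\lambda_\vv\to1$, while $\sigma_\vv(y)\to0$ for $y\ne0$. 2) Subsequences cannot be avoided in Theorem \ref{T2}(1), as one sees by interlacing two families of noises. We give a formula for $\bar\Psi,\bar\Phi$ only in Theorem \ref{T3}, and on $C([0,T];H)$ we leave open the case of inhomogeneous noise with unbounded $\lambda_\vv$.

In \S2 we compare solutions with the skeleton process. In \S3 we prove tightness and reduce the LDP to a law of large numbers, using the method of Budhiraja and Dupuis \cite{BD}. The four theorems are proved in \S\S4--7. The construction of $\bar b$ adapts the compensated compactness approach to $G$-convergence \cite{MT,Sv}, and the truncation in \S5.2 follows \cite{FM}. Subtracting the stationary linear solution to homogenize a uniformly parabolic stochastic equation was used in \cite{CDS}.

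\section{The skeleton process}

Put $\V=L^p(E_T)$, $\V^*=L^{p'}([0,T];V^*)$, $\W=\{z\in\V:\dot z\in\V^*\}$ and $\|z\|=\sup_t\|z_t\|_H$. Recall that $C^1([0,T];V)$ is dense in $\W$, that $\W\subset{\bf F}$, and that $\frac{\d}{\d t}\|z\|_H^2=2\<\dot z,z\>_H$ on $\W$. The map $b:\V\to\V^*$ is Lipschitz on bounded sets. We often omit the time variable.

Let $X^\vv(x,f)$ solve \eqref{E} with drift $b+f$, where $f$ is predictable and $\|f\|_{\V^*}$ is bounded. Throughout, $\vv$ is so small that $Q_\vv^*:V\to L^2(\m)$ is uniformly bounded.

\begin{prp}
{\rm(1)} If $v,v'\in\V$ and $D=v-v'$ solves $\dot D=b(v)-b(v')+g$, then
\begin{equation}\label{st}
\|D\|^2+\|D\|_\V^p\le C\big(\|D_0\|_H^2+\|g\|_{\V^*}^{p'}\big),
\end{equation}
and likewise on subintervals. This applies pathwise to $X^\vv(x,f)-X^\vv(x',f')$.

{\rm(2)} Let $f$ be deterministic and $X=X^\vv(x,f)$. Let $z$ solve $\dot z=b(z)+f$ on $[s,T]$ with $z_s=X_s$. Then $D=X-z$ satisfies
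\begin{equation}\label{ito}
\|D_t\|_H^2=2\int_s^t\<b(X)-b(z),D\>_H+\lambda_\vv(t-s)+M_t,
\end{equation}
where $M$ is a martingale with $\d\<M\>_t\le C\vv^2\|D_t\|_p^2\d t$. With $M^*=\sup|M|$,
\begin{equation}\label{ap}
\E\int_s^T\|D\|_p^p\le C\lambda_\vv,\qquad
\E (M^*)^p\le C\vv^p\lambda_\vv,\qquad
\|D_t\|_H^2\le C\big(\lambda_\vv(t-s)+M^*\big).
\end{equation}
\end{prp}

\begin{proof}
By \eqref{A} and Young's inequality,
$$\tfrac{\d}{\d t}\|D\|_H^2\le-\alpha\|D\|_p^p+2c\|D\|_H^2+C\|g\|_{V^*}^{p'},$$
and Gronwall's lemma gives (1). Formula \eqref{ito} is It\^o's formula \cite[Theorem I.3.2]{KR}. Taking expectations and using \eqref{A} and Gronwall's lemma gives the first bound in \eqref{ap}. The second follows by the Burkholder--Davis--Gundy inequality, and the third by Gronwall's lemma applied pathwise.
\end{proof}

In particular, if $\lambda_\vv$ is bounded, so are $\E\|X^\vv(x,f)\|_\V^p$ and $\E\|X^\vv(x,f)\|^{2p}$.

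\section{Tightness and a large deviation criterion}

Let $S_N$ be the closed ball of radius $N$ in $L^2(E_T)$, with a metric $\varrho$ for the weak topology. A \emph{control} is a predictable process with values in some $S_N$. We use two results of \cite[Theorems 3.6 and 4.4]{BD}.
\begin{itemize}
\item[(B1)] For bounded measurable $F$, $-\log\E e^{-F(W)}$ is the infimum over all controls of $\E[F(W+\int_0^\cdot\phi)+\frac12\|\phi\|_{L^2}^2]$.
\item[(B2)] Let $F_\vv$ be measurable maps into a Polish space, and let $\Gamma$ map $L^2(E_T)$ into it, continuously on each $S_N$. Suppose that for each $N$ and all $S_N$-valued controls $\phi_\vv$, the distance between $F_\vv(W+\vv^{-1}\int_0^\cdot\phi_\vv)$ and $\Gamma\phi_\vv$ tends to $0$ in probability. Then $F_\vv(W)$ satisfies the LDP with rate function $I_\Gamma(z)=\frac12\inf\{\|\phi\|_{L^2}^2:\Gamma\phi=z\}$.
\end{itemize}
By Girsanov's theorem and pathwise uniqueness, shifting $W$ by $\int_0^\cdot\phi$ adds $\vv Q_\vv\phi$ to the drift. The statements below also hold along sequences $\vv_n\to0$. In the two lemmas $f$ is deterministic.

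\begin{lem}\label{conc}
If $g$ is bounded and Lipschitz on $C([0,T];H)$, the variance of $g(X^\vv(x,f))$ tends to $0$, whatever the size of $\lambda_\vv$.
\end{lem}

\begin{proof}
Let $F=g(X^\vv(x,f))-\E g(X^\vv(x,f))$. By (B1) and \eqref{st},
$$\log\E e^{\pm F}\le\sup_{a\ge0}\big(C(\vv a)^{p'/2}-a^2/2\big)\to0 .$$
Hence $\E F^2\le2(\E\cosh F-1)\to0$.
\end{proof}

\begin{lem}\label{tight}
If $L$ has discrete spectrum and $\lambda_\vv$ is bounded, then $X=X^\vv(x,f)$ is tight in $C([0,T];H)$ along every sequence $\vv_n\to0$.
\end{lem}

\begin{proof}
Let $\tau=T/k$ and $J_i=[i\tau,(i+1)\tau]$ for $0\le i<k$. Put $s_0=0$. For $i\ge1$ choose $s_i\in J_{i-1}$, depending on $\vv$, with $\E\|X_{s_i}\|_p^p\le C/\tau$. Let $z^{s,v}$ solve $\dot z=b(z)+f$, $z_s=v$. By \eqref{ap}, with probability tending to one, $X$ is within $C\sqrt\tau$ of $z^{s_i,X_{s_i}}$ on every $J_i$.

By \eqref{st}, $z^{s,v}$ is Lipschitz in $v\in H$, and
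$$\|z^{s,v}_{s'}-v\|_H^2\le C\int_s^{s'}\|b(v)+f\|_{V^*}^{p'},\qquad v\in V.$$
Since $V\subset H$ is compact, $\{z^{s,v}:s\in J_{i-1},\|v\|_p\le R\}$ is therefore relatively compact in $C(J_i;H)$. Taking $R$ large, we see that, with probability arbitrarily close to one for small $\vv$, $X$ lies in a fixed finite union of balls of radius $C\sqrt\tau$. As $k$ is arbitrary, this is tightness.
\end{proof}

\begin{prp}\label{crit}
Let ${\bf G}$ be ${\bf F}$ or $C([0,T];H)$, and let $\lambda_\vv$ be bounded. Suppose that for each deterministic $\phi\in L^2(E_T)$, $X^\vv(x,Q\phi)$ converges in probability in ${\bf G}$ to a deterministic limit $\Gamma\phi$. Then $(X^\vv)$ satisfies the LDP on ${\bf G}$ with rate function $I_\Gamma$.
\end{prp}

\begin{proof}
By \eqref{Q}, $Q$ is a norm limit of finite rank operators with range in $V$. For $e\in V$, the map $D\mapsto\<D,e\>_H$ is compact from $\W$ to $C([0,T])$. Hence $D\mapsto Q^*D$ is compact from $\W$ to $L^2(E_T)$.

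Let $\phi,\phi'$ be $S_N$-valued controls and $D=X^\vv(x,Q\phi)-X^\vv(x,Q\phi')$. The event $\Omega_R=\{\|X^\vv\|_\V\le R\}$ has probability at least $1-CR^{-p}$. On it, $D$ lies in a fixed bounded subset of $\W$, by \eqref{st}. Moreover,
$$e^{-2ct}\|D_t\|_H^2+2\alpha\int_0^te^{-2cs}\|D_s\|_p^p\d s
\le2\int_0^te^{-2cs}\m\big((\phi_s-\phi_s')Q^*D_s\big)\d s.$$
The functions $1_{[0,t]}(s)e^{-2cs}Q^*D_s$ range in a fixed compact subset of $L^2(E_T)$. So on $\Omega_R$ we have $\|D\|_{\bf F}\le\omega(\varrho(\phi,\phi'))$, with a modulus of continuity $\omega$ independent of $\vv$.

Letting $\vv\to0$ with deterministic controls shows that $\Gamma$ is continuous on $S_N$. Comparing a control $\phi_\vv$ with the points of a fine finite net of $S_N$ gives $\|X^\vv(x,Q\phi_\vv)-\Gamma\phi_\vv\|_{\bf G}\to0$ in probability. By \eqref{st} and \eqref{Q} we may replace $Q\phi_\vv$ by $Q_\vv\phi_\vv$, and (B2) applies.
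\end{proof}

\section{Proof of Theorem \ref{T1}}

If $\lambda_\vv\to0$, then \eqref{ap} with $s=0$ gives $X^\vv(x,Q\phi)\to z^{Q\phi}$ in probability in ${\bf F}$. So (2) follows from Proposition \ref{crit}. A sequence satisfying an LDP on a Polish space is tight \cite[Exercise 4.1.10]{DZ}, so (2) implies (3).

Assume (3). For $e\in V$ and $t\le T$, the functional
$$z\mapsto\<z_t-x,e\>_H-\int_0^t\<b(z),e\>_H$$
is continuous on ${\bf F}$. Its value at $X^\vv$ is $\vv\<Q_\vv W_t,e\>_H$, which tends to $0$ in probability. Every limit law is therefore concentrated on the solution $z^0$ of \eqref{S}, so $X^\vv\to z^0$ in probability in ${\bf F}$. Now take $s=0$, $t=T$, $f=0$ in \eqref{ito}. The left side, the integral and $\<M\>_T$ tend to $0$ in probability. Hence $\lambda_\vv T\to0$.\qed

\section{Proof of Theorem \ref{T2}}

Fix a sequence $\vv_n\to0$. We claim that along a subsequence, for all $(x,f)\in H\times\V^*$, the solution $X=X^\vv(x,f)$ satisfies
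\begin{equation}\label{lim}
\E\|X-z\|^p\to0,\qquad \E X\rightharpoonup z\ \text{ in }\V,\qquad
\E\Psi(X)\rightharpoonup\chi,\quad \E\Phi(X)\rightharpoonup\pi\ \text{ in }L^{p'}(E_T),
\end{equation}
for some deterministic $z=:\Gamma(x,f)$, $\chi$ and $\pi$. For a countable dense set of data this follows from Lemmas \ref{conc} and \ref{tight}, the moment bounds of \S2 and a diagonal argument. It extends to all data by \eqref{st} and H\"older's inequality. Taking expectations in the equation, we get
\begin{equation}\label{leq}\dot z=L\chi+\pi+f,\qquad z_0=x.\end{equation}
By Proposition \ref{crit}, the LDP holds along the subsequence with the map $\phi\mapsto\Gamma(x,Q\phi)$. Our task is to identify $\Gamma$.

By (H1) and interpolation, $e^{tL}$ decays exponentially and $L^{-1}$ is compact on every $L^s(\m)$, $1<s<\infty$. For a compact operator $K$ on $V$ and $a>0$, Ehrling's lemma gives $\|Kv\|_p\le a\|v\|_p+C_a\|v\|_H$. Hence, for random fields $D$ bounded in $L^p(\Omega\times E_T)$,
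\begin{equation}\label{ehr}
\E\int_0^T\|D\|_H^p\to0\quad\Longrightarrow\quad KD\to0\ \text{ in }L^p(\Omega\times E_T).
\end{equation}
Below, $\zeta$ is an arbitrary nonnegative function in $C_c^\infty(0,T)$, and $\iint$ denotes integration over $E_T$.

\subsection{Proof of (1)}

\emph{(a) Products.} Take two solutions $X,X'$, with limits $(z,\chi,\pi)$ and $(z',\chi',\pi')$, and put $e=(z-z')(\chi-\chi')$. We show that for $\eta\in\mathcal E\cup\{1\}$,
\begin{equation}\label{dc}
\E\iint\zeta\eta\,(X-X')(\Psi(X)-\Psi(X'))\to\iint\zeta\eta\,e .
\end{equation}
Let $D,G,F$ be the differences $X-X'$, $\Psi(X)-\Psi(X')$, $\Phi(X)-\Phi(X')$, each minus its limit in \eqref{lim}. Then $\dot D=LN$, where $N=G+L^{-1}F$ is bounded in $L^{p'}(\Omega\times E_T)$. By (H2), with $K_1=0$,
$$-\iint\zeta'\eta\,DL^{-1}D=\iint\zeta N(2\eta D+K_\eta D).$$
This is immediate for $D\in C^1([0,T];V)$ and extends to $\W$ by density. Applying \eqref{ehr} to $L^{-1}$, $K_\eta$ and $L^{-1}\eta$, we obtain $\E\iint\zeta\eta DG\to0$. This is \eqref{dc}.

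\emph{(b) Pointwise estimates.} By \eqref{dc} and (H1),
\begin{equation}\label{loc}
\theta\limsup\E\iint\zeta\eta|X-X'|^p\le\iint\zeta\eta\,e.
\end{equation}
In particular $e\ge0$. Put $\nu=(r-1)p'<p$ and $A=1+|X|+|X'|$. An overline denotes the weak $L^1(E_T)$ limit of the expectations along a further subsequence. For $a>0$,
$$|X-X'|^\nu\le a^\nu+a^{\nu-p}|X-X'|^p,\qquad
A^{r-1}|X-X'|\le a^{p'}A^\nu+a^{-p}|X-X'|^p.$$
Pass to the limit with \eqref{loc}, use (H2) to obtain inequalities valid almost everywhere, and optimize over rational $a$. Together with \eqref{A}, this gives
\begin{equation}\label{pt}
\overline{|X-X'|^\nu}\le Ce^{\nu/p},\qquad
|\chi-\chi'|+|\pi-\pi'|\le C\,(\overline{A^\nu})^{1/p'}e^{1/p}.
\end{equation}
Let $X^\circ=X^\vv(0,0)$, with limits $(z^\circ,\chi^\circ,\pi^\circ)$. We refine the subsequence once and for all so that
$$\kappa:=|z^\circ|+\big(\,\overline{(1+|X^\circ|)^\nu}\,\big)^{1/\nu}$$
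is defined. It belongs to $L^p(E_T)$. For the pair $(X,X^\circ)$, \eqref{pt} gives $e\le C|z-z^\circ|(\kappa+e^{1/p})^r$, hence $e^{1/p}\le C(\kappa+|z|)$, and so $\overline{(1+|X|)^\nu}\le C(\kappa+|z|)^\nu$.

For a general pair, put $B=\kappa+|z|+|z'|$. The second bound in \eqref{pt} is then at most $CB^{r-1}e^{1/p}$. Therefore $e^{1/p}\le C(B^{r-1}|z-z'|)^{1/r}$, and
\begin{equation}\label{hol}
|\chi-\chi'|+|\pi-\pi'|\le C(\kappa+|z|+|z'|)^{r-1/r}|z-z'|^{1/r}\quad\text{a.e.}
\end{equation}

\emph{(c) The range of $\Gamma$ is dense in $\V$.} Fix $v\in C^1([0,T];V)$ and equip $E_T$ with the measure $e^{-2ct}\d t\,\d\m$. The map $g\mapsto\Gamma(v_0,-Lg)$ from $L^{p'}$ to $L^p$ is continuous by \eqref{st}. It is monotone, because $g\mapsto X^\vv(v_0,-Lg)$ is pathwise monotone by \eqref{A}. Adding $g\mapsto{\rm sgn}(g)|g/k|^{1/r}$ makes it coercive, hence onto by the Browder--Minty theorem. So there is $g_k$ such that $z_k=\Gamma(v_0,-Lg_k)$ satisfies $g_k=k|v-z_k|^{r-1}(v-z_k)$.

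Apply It\^o's formula to $e^{-2ct}\|X-v\|_H^2$, where $X=X^\vv(v_0,-Lg_k)$. By \eqref{A} and Young's inequality,
$$2\,\E\iint e^{-2ct}g_k(v-X)\le C\|b(v)-\dot v\|_{\V^*}^{p'}+T\lambda_\vv .$$
In the limit, $k\|v-z_k\|_\V^p\le C$ with $C$ independent of $k$. This proves density.

\emph{(d) Conclusion.} By \eqref{hol}, H\"older's inequality and (c), the map $z\mapsto(\chi,\pi)$ is well defined and extends continuously to $\V$, with \eqref{hol} preserved. For rational $u$, let $(\bar\Psi(\cdot,u),\bar\Phi(\cdot,u))$ be the image of the constant function $u$. By \eqref{hol}, these functions extend continuously to real $u$ outside a null set, and they have the stated growth after $\kappa$ is enlarged. Taking for $z'$ in \eqref{hol} all rational constants, we find $\chi=\bar\Psi(z)$ and $\pi=\bar\Phi(z)$. By \eqref{leq}, $\Gamma(x,f)$ solves \eqref{S} for $\bar b$.

By \eqref{dc} with $\eta=1$, and \eqref{ehr} for the term containing $\Phi$,
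$$\E\int\zeta\<b(X)-b(X'),X-X'\>_H\to\int\zeta\<\bar b(z)-\bar b(z'),z-z'\>_H.$$
By weak lower semicontinuity, $\bar b$ satisfies the second inequality of \eqref{A} at $(z_t,z_t')$ for a.e.\ $t$. By (c) this extends to all $z,z'\in\V$. Thus \eqref{st} holds for $\bar b$, which gives uniqueness and proves (1).

\subsection{Proof of (2)}

The energy identity cannot be used directly, because its It\^o term $\lambda_\vv$ need not vanish. We shall show that this term is carried by a set of vanishing measure.

Fix $\beta\in(1,p')$. Lamberton's theorem \cite{La} states that the generator of a symmetric sub-Markovian semigroup has maximal $L^s$-regularity in $L^s(\m)$ for $1<s<\infty$. After rescaling and reversing time, this says that
$$R_\mu:=L(L-\mu\partial_t)^{-1},\qquad\mu\ne0,$$
is bounded on $L^s(\R\times E)$, uniformly in $\mu$. Its adjoint is $R_{-\mu}$, and for $h,g\in L^\beta(\R\times E)$,
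\begin{equation}\label{res}
\partial_tL^{-1}h=g\quad\Longrightarrow\quad h=R_\mu(h-\mu g).
\end{equation}
Write $|\cdot|_s$ and $(\cdot,\cdot)$ for the norm and pairing on $\Omega\times\R\times E$. Call a bounded family in $L^s$ \emph{$s$-tame} if $|h1_{\{|h|>N\}}|_s\to0$ uniformly as $N\to\infty$. Splitting $h$ at height $N$ shows that operators uniformly bounded on $L^s$ and $L^{2s}$ map a tame family to a tame family. Also,
\begin{equation}\label{tame}
|h|_s^s\le N^{s-a}|h|_a^a+|h1_{\{|h|>N\}}|_s^s,\qquad 1\le a<s.
\end{equation}

\begin{lem}\label{cc}
Let $D_n$ be $p$-tame and $G_n$ be $p'$-tame, both supported in $0\le t\le T$. Suppose that $\partial_tL^{-1}h_n=g_n$ and $|D_n-h_n|_\beta+|G_n-g_n|_\beta\to0$. Then $(D_n,G_n)\to0$.
\end{lem}

\begin{proof}
By \eqref{res}, $(R_\mu-1)D_n-\mu R_\mu G_n\to0$ in $L^\beta$. This sequence is $p'$-tame, so it tends to $0$ in $L^{p'}$ by \eqref{tame}. Pair it with $D_n$. Since $(D_n,(R_\mu-1)D_n)$ is even in $\mu$, we get $(D_n,(R_\mu+R_{-\mu})G_n)\to0$. Hence
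$$2(D_n,G_n)=\big((1-R_\mu)D_n+(1-R_{-\mu})D_n,\,G_n\big)+o(1).$$
The same convergence gives $\limsup_n|(1-R_{\pm\mu})D_n|_{p'}\le C|\mu|$. The family $\{(1-R_\mu)D_n\}_{\mu,n}$ is $p$-tame. By \eqref{tame}, $\limsup_n|(1-R_{\pm\mu})D_n|_p\to0$ as $\mu\to0$, which proves the lemma.
\end{proof}

Extend $W$ to negative times, and let $U$ be the stationary solution of $\d U=LU\d t+\vv Q_\vv\d W$. For $X$ as in \eqref{lim}, the pair
\begin{equation}\label{hg}\begin{split}
h&=\zeta(X-z-U),\\
g&=\zeta\big(\Psi(X)-\chi-U+L^{-1}(\Phi(X)-\pi)\big)+\zeta'L^{-1}(X-z-U)
\end{split}\end{equation}
satisfies $\partial_tL^{-1}h=g$. Since $U$ is Gaussian, $\E|U_t(y)|^\beta=c_\beta\sigma_\vv(y)^\beta$. As $\sigma_\vv$ is bounded in $L^2(\m)$ and $\beta<2$, the hypothesis of (2) is equivalent to $U\to0$ in $L^\beta(\Omega\times E_T)$.

Every bounded sequence in $L^p$ has a subsequence whose truncations, at levels tending to infinity slowly enough, are $p$-tame (cf.\ \cite{FM}). Let $\hat X$ be such truncations of $X$. Then $X-\hat X\to0$ in $L^2$, and the corresponding differences for $\Psi$ and $\Phi$ tend to $0$ in $L^\beta$. Define $D,G$ by \eqref{hg}, with $\hat X$ in place of $X$ and $0$ in place of $U$. Lemma \ref{cc} gives $(D,G)\to0$.

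The sequence $L^{-1}(\hat X-z)$ is $p$-tame and tends to $0$ in $L^2$, hence in $L^p$. So the terms of $(D,G)$ containing $L^{-1}$ vanish in the limit. Since $\E\hat X\rightharpoonup z$, we may replace $\chi$ by $\Psi(z)$ in the remaining term. Thus
$$\theta\,\E\iint\zeta^2|\hat X-z|^p\le\E\iint\zeta^2(\hat X-z)(\Psi(\hat X)-\Psi(z))\to0 .$$
So $X\to z$ in measure on $\Omega\times E_T$, whence $\chi=\Psi(z)$, $\pi=\Phi(z)$ and $\Gamma(x,f)=z^f$. The limit does not depend on the subsequence, and Proposition \ref{crit} proves (2). Condition (H2) was not used here.

\subsection{Proof of (3)}

It suffices to prove the conclusion along the subsequence of (1). There $\bar I=I$, by uniqueness of rate functions.

\emph{(a) The drifts agree.} Fix $s\in(0,T)$ and a path $z$ with $I(z)<\infty$. Among the paths equal to $z$ on $[0,s]$, the only minimizer of $I$ is the one that continues as an unforced solution for $b$. The same holds for $\bar I$ and $\bar b$. So the two unforced solutions starting from $z_s$ at time $s$ coincide.

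Such points $z_s$ are dense in $H$. Indeed, each $v\in V$ is the value at time $s$ of a path in $\W$ starting at $x$, the functions $Q\phi$ are dense in $\V^*$, and \eqref{st} applies. Hence the unforced solutions coincide for all starting points at all times $s>0$.

Fix $v\in V$, and let $z^\tau$ be the unforced solution restarted from $v$ at each multiple of $\tau=T/k$. Then $b(z^\tau)=\bar b(z^\tau)$ a.e.\ on $[\tau,T]$. By \eqref{st}, $z^\tau-v$ is bounded in $\V$ and tends to $0$ uniformly in $H$ as $\tau\to0$, so $z^\tau\rightharpoonup v$ in $\V$. The chain rule on each subinterval gives
$$\alpha\|z^\tau-v\|_\V^p\le\int_0^T\big(\<b(v),z^\tau-v\>_H+c\|z^\tau-v\|_H^2\big)\d t\to0.$$
Therefore $b(t,v)=\bar b(t,v)$ for a.e.\ $t$.

\emph{(b) The leading terms agree.} Given $u,u'\in\R$, choose sets $A_k\subset E$ with $1_{A_k}\rightharpoonup\frac12$. Let $v_k$ equal $u$ on $A_k$ and $u'$ elsewhere, and put $v_k'=u+u'-v_k$. Then $L^{-1}(v_k-v_k')\to0$ in $V$. Compute the limit of $\<b(v_k)-b(v_k'),v_k-v_k'\>_H$ for both drifts. The terms containing $\Phi$ and $\bar\Phi$ disappear, and we obtain
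\begin{equation}\label{inc}
\m\big(\bar\Psi(t,\cdot,u')-\bar\Psi(t,\cdot,u)\big)=\Psi(u')-\Psi(u)\quad\text{for a.e. }t.
\end{equation}

\emph{(c) An extremal pair.} Put $F(u,u')=(u'-u)(\Psi(u')-\Psi(u)-1)$, which takes negative values. If $F\le-a<0$, then $u'-u\ge a$ and $\Psi(u')-\Psi(u)<1$. By (H1) and (H3), the set $\{F\le-a\}$ is thus compact. Among the minimizers of $F$, choose $(u,u')$ with $u$ largest.

Let $X=X^\vv(u,-\bar b(u))$ and $X'=X^\vv(u',-\bar b(u'))$. Their limits are the constants $u$ and $u'$. By \eqref{dc} with $\eta=1$ and \eqref{inc},
$$\E\iint\zeta\,\big(F(X,X')-\min F\big)\to0.$$
So $(X,X')$ approaches the set of minimizers in measure, and $(X-u)^+\to0$ in $L^1$. Since $\E\iint(X-u)\to0$, it follows that $X\to u$ in $L^1$. Consequently $X-u$, $\Psi(X)-\chi$ and $\Phi(X)-\pi$ tend to $0$ in $L^\beta$.

Next, $\E\|U_t\|_2^2=\lambda_\vv/2$ is bounded, and $\E\<U_t,v\>_H^2\le C\vv^2\|v\|_p^2$ for $v\in V$. As $L^2(\m)\subset H$ is compact, $\E\|U_t\|_H^2\to0$. In \eqref{hg}, both $h+\zeta U$ and $g+\zeta U$ therefore tend to $0$ in $L^\beta$. By \eqref{res}, $h=R_1(h-g)\to0$. Hence $\zeta U\to0$ in $L^\beta$, that is, $\m(\sigma_\vv^\beta)\to0$.\qed

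\section{Proof of Theorem \ref{T3}}

\emph{(a) The stationary solution.} We identify a functional of $\xi$ with the stationary field of its translates. Let $L_0^s$ be the space of centered functionals in $L^s(\PP)$, and put
$$\mathcal N=\{(v,g)\in L_0^p\times L_0^{p'}:\ \partial_tv=\Delta g\ \text{ in distributions}\}.$$
We claim that $\E[vg]=0$ on $\mathcal N$. Convolve with the kernels whose Fourier transforms are $j(\omega/n,k/n)(1-j(0,nk))$, where $j\in C_c^\infty$ is even and equals $1$ near $0$. By the mean ergodic theorem for spatial shifts, the convolved pairs converge to $(v,g)$ in $L^p\times L^{p'}$. Each has the form $(\Delta w,\partial_tw)$, with $w$ stationary and all its derivatives in $L^p$. Since $\E[\Delta w\,\partial_tw]=-\frac12\E\,\partial_t|\nabla w|^2=0$, the claim follows.

Thus the graph $\{(v,-g):(v,g)\in\mathcal N\}$ is monotone. It is maximal. Indeed, if $(v,-g)$ is monotonically related to it, then by linearity $\E[vg'+v'g]=0$ for all $(v',g')\in\mathcal N$. Taking $(v',g')=(\Delta w,\partial_tw)$, with $w$ a mollified bounded functional, gives $(v,g)\in\mathcal N$.

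Since $d\ge3$, the stationary Gaussian field $U=\gamma(\partial_t-\Delta)^{-1}\rho*\xi$ has finite variance. The map
$$Bv=\Psi(u+U+v)-\E\Psi(u+U+v)-U$$
from $L^p_0$ to $L^{p'}_0$ is monotone, continuous, bounded and coercive. The sum of such a map and a maximal monotone graph containing $(0,0)$ is onto \cite[Theorem 32.A]{Z}. So $(v,Bv)\in\mathcal N$ for some $v$, and $Y^u=u+U+v$ is a solution. For two solutions, the claim gives $\E[(Y-Y')(\Psi(Y)-\Psi(Y'))]=0$, so they coincide.

\emph{(b) Identification.} Here $\lambda_\vv$ is bounded, so we may take a subsequence as in Theorem \ref{T2}(1). Let $X=X^\vv(u,-\bar b(u))$, whose limits are $z=u$, $\chi=\bar\Psi(\cdot,u)$ and $\pi=\bar\Phi(\cdot,u)$. The field $Y(t,y)=Y^u(t/\delta^2,y/\delta)$ solves $\partial_tY=\Delta\Psi(Y)+\vv\rho_\delta*\xi^\delta$, where $\xi^\delta$ is again a white noise. We define $W$ by restricting $\xi^\delta$ to $E_T$.

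Let $0\le\eta\in C_c^\infty(E)$ and $D=\eta(X-Y)$. By \eqref{lim}, the mean ergodic theorem and the compactness of $V\subset H$, we have $\E\int_0^T\|D\|_H^p\to0$. For small $\delta$ the two noises agree on the support of $\eta$. Hence $D\in\W$, and with $G=\Psi(X)-\Psi(Y)-\chi$,
$$-\tfrac12\tfrac{\d}{\d t}\|D\|_H^2=\m\big(G(\eta D+K_\eta D)\big)+\m\big(\eta(\Phi(X)-\pi)L^{-1}D\big).$$
Multiply by $\zeta$, integrate, and use \eqref{ehr}. We get $\E\iint\zeta\eta GD\to0$. Since $\E D\rightharpoonup0$, the term containing $\chi$ is negligible, and (H1) gives $\E\iint\zeta\eta^2|X-Y|^p\to0$. Therefore $\chi=\E\Psi(Y^u)$ and $\pi=\E\Phi(Y^u)$. These do not depend on the subsequence, so Proposition \ref{crit} applies to the whole family.\qed

\section{Proof of Theorem \ref{T4}}

Let $Z=X^\vv(0,0)$, whose law is invariant under translations. It is enough to establish that
\begin{equation}\label{esc}
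\E\iint1_{\{|Z|\le A\}}\to0\qquad\text{for every }A>0.
\end{equation}
Indeed, let $\phi_\vv$ be $S_N$-valued controls and $D=X^\vv(x,Q_\vv\phi_\vv)-Z$. By \eqref{st} and the chain rule, $\|D\|_\V$ and $\iint D(\Psi(Z+D)-\Psi(Z))$ are bounded by a constant. Split the integral of $D^2$ according to whether $|Z|>A$ and $|D|\le A/2$, and use H\"older's inequality on the complement. By \eqref{esc},
$$\limsup_{\vv\to0}\E\iint D^2\le C\Big(\operatorname*{ess\,inf}_{|u|\ge A/2}\Psi'(u)\Big)^{-1}+CA^{2-p}.$$
By (H3), $D\to0$ in $L^2$. A translation changes the sign of $e$, so $\int_0^t\<Z_s,e\>_H\d s$ has a symmetric law. Applying Lemma \ref{conc} to its arctangent, we see that it tends to $0$ in probability. Now (B2), with $\Gamma=0$, gives the first assertion.

If $x$ is not constant, choose $e$ with $\<x,e\>_H\ne0$. No continuous path starting at $x$ has $\int_0^t\<z_s,e\>_H\d s=0$ for all $t$. So no sequence $X^{\vv_n}$ is tight, and the second assertion follows.

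\subsection{Proof of \eqref{esc}}

\emph{(a) Choice of scales.} Suppose that \eqref{esc} fails. Give $\Omega\times[0,T]$ the probability $\PP_T=\PP\otimes\d t/T$. Along a sequence, the law of $|Z|$ under $\PP_T\otimes\m$ converges on $[0,\infty]$ to a law with mass $a>0$ on $[0,\infty)$. If $K\to\infty$ slowly enough, then $K^p\le\lambda_\vv$, and $Y:=Z/K$ satisfies
\begin{equation}\label{gap}
{\rm Law}(|Y|)\to a\delta_0+(1-a)\delta_\infty .
\end{equation}
Let $R=\vv Q_\vv$, with Fourier multipliers $R_k$, $k\in2\pi\mathbb Z^d$. By continuity, there is $\ell\in(0,1]$ with $\sum_k|R_k|^2/(\ell^{-2}+|k|^2)=K^p$. Put $\tau=\ell^2K^{1-r}$. Then $\tau\to0$ and
\begin{equation}\label{norm}
\frac{\tau}{K^2}\sum_k\frac{|R_k|^2}{1+\ell^2|k|^2}=1.
\end{equation}
For $|y|\le\ell$, It\^o's formula for $\|Z(\cdot+y)-Z\|_H^2$ gives
$$2\theta\,\E\iint|Z(\cdot+y)-Z|^p\le T\sum_k\frac{|R_k|^2|e^{ik\cdot y}-1|^2}{1+|k|^2}\le CK^p.$$
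Let $B$ be a ball of radius $\ell/4$, and let $[\cdot]_s$ be the $L^s$ norm for the normalized measure on $B$. Choose a smooth probability density $\eta$ supported in $B$ with $|\nabla^j\eta|\le C\ell^{-d-j}$ for $j\le2$, and put $M=\m(\eta Y)$. By translation invariance and Jensen's inequality,
\begin{equation}\label{osc}\E\int_0^T[Y-M]_p^p\,\d t\le C.\end{equation}

Fix $\beta\in(1,p')$ and put $s=r\beta<p$. For $0<h<1$,
$$[Y]_s^s\le h^s+h^{-s}\big[1_{\{h\le|Y|\le1/h\}}\big]_1+h^{p-s}[Y]_p^p.$$
Thus \eqref{gap} and \eqref{osc} imply, for every $A$,
\begin{equation}\label{sm}[Y]_s1_{\{|M|\le A\}}\to0\quad\text{in }\PP_T\text{-probability}.\end{equation}
Since $|M|\le C[Y]_s$, this gives $\PP_T(1<|M|\le A)\to0$. Also, by \eqref{gap} and \eqref{osc}, $\liminf\PP_T(|M|\le A)\ge a-C(A-1)^{-p}$ for $A>1$. Hence
\begin{equation}\label{pos}\liminf\PP_T(|M|\le1)\ge a.\end{equation}

\emph{(b) A test process.} Put $P=\Psi(Z)/K^r$, so that $[P]_\beta\le C(K^{-r}+[Y]_s^r)$. Put $J=(1-\ell^2\Delta)^{-1}$, and let $\Theta$ solve the second of the equations
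$$\d Y=\tau^{-1}\ell^2LP\,\d t+K^{-1}R\,\d W,\qquad
\d\Theta=-\tau^{-1}J^{-1}\Theta\,\d t+K^{-1}R\,\d W,$$
with $\Theta_0=0$. By \eqref{norm}, the Gaussian fields $\Theta$, $J\Theta$ and $\ell\nabla J\Theta$ have pointwise variance at most $1/2$. Therefore all moments of
$$\Xi:=1+\big[\,|\Theta|+|J\Theta|+\ell|\nabla J\Theta|\,\big]_{\beta/(\beta-1)}$$
are uniformly bounded. Let $N=\m(\eta YJ\Theta)$. It\^o's product rule, justified by mollifying in space, gives
\begin{align*}
\d M&=\tau^{-1}\m(P\ell^2L\eta)\,\d t+K^{-1}\m(\eta R\,\d W),\\
\d N&=\tau^{-1}\big\{1+\m\big(P\ell^2L(\eta J\Theta)\big)-\m(\eta Y\Theta)\big\}\d t
+K^{-1}\m\big((\eta J\Theta+J(\eta Y))R\,\d W\big).
\end{align*}
The term $1$ is the It\^o correction, computed from \eqref{norm}. Since $\ell^2\Delta J=J-1$, the other drift terms, multiplied by $\tau$, are bounded by $C\Xi([P]_\beta+[Y]_s)$. So is $|N|$. Moreover, \eqref{norm} gives
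$$\tau K^{-2}\|R^*g\|_2^2\le\sup_k(1+\ell^2|k|^2)|\hat g(k)|^2.$$
The right side is at most $\|g\|_1^2+\ell^2\|\nabla g\|_1^2$, and for $g=J(\eta Y)$ it is at most $\|\eta Y\|_1^2$. So the quadratic variation rates of $M$ and $N$ are at most $C\tau^{-1}(\Xi+[Y]_s)^2$.

Choose $F\in C_c^\infty((-1,1)^2)$ with $F(u,v)=v$ near the origin, and let $\tau^{-1}\mathcal G$ be the drift of $F(M,N)$. Then
$$|\mathcal G|\le C1_{\{|M|\le1\}}\big\{\Xi[P]_\beta+(\Xi+[Y]_s)^2\big\}.$$
By \eqref{osc}, and because $p>\max(r,2)$, $\mathcal G$ is uniformly integrable under $\PP_T$. By \eqref{sm} and the bounds above, $\mathcal G-1_{\{|M|\le1\}}\to0$ in probability. Hence \eqref{pos} gives $\liminf\E\int_0^T\mathcal G\,\d t\ge aT>0$. On the other hand,
$$\E\int_0^T\mathcal G\,\d t=\tau\,\E F(M_T,N_T)\to0.$$
This contradiction proves \eqref{esc}.\qed

\end{document}
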